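\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\1{{\mathbf 1}}
\def\pa{\partial}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Pc{{\mathcal P}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]

\title{A short proof of the PDE regret bounds under partial monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we revisit the verification theorem of Bayraktar, Ekren and Zhang, which turns smooth super- and subsolutions of a parabolic equation into regret bounds for a prediction game with partial monitoring. We prove the upper bound with one integration by parts and one conditional expectation. The argument needs only one of the three derivative bounds originally assumed, and gives an explicit $O(\log T)$ error for every horizon $T$. The lower bound follows from a short computation in which beliefs do not appear.
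\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of the regret bounds obtained by Bayraktar, Ekren and Zhang \cite{BEZ} for a repeated game with partial monitoring. For $T$ rounds, an adversary assigns rewards $0$ or $1$ to $K$ actions, and a forecaster who selects one action per round tries to keep up with the best of them. After each round, both learn the reward of the selected action and the distribution from which the rewards were drawn. The game is thus a relative of \emph{prediction with expert advice} and of the \emph{adversarial bandit problem} (see e.g.\ \cite{CBL,BCB}).

Under full information, regret is commonly bounded by tracking a potential whose gradient is the forecaster's mixed action \cite{CBL}. Drenska and Kohn \cite{DK} showed that the rescaled value of the game converges to the solution of a parabolic equation. Rokhlin \cite{R} used supersolutions of the form $c(1-t)+\Phi(x)$ as potentials. Kobzar, Kohn and Wang \cite{KKW} treated general super- and subsolutions by a Taylor expansion, whose remainder involves the second time derivative and the third space derivatives.

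Under partial monitoring the players know only the conditional law of the regret vector. In \cite{BEZ}, this leads formally to an equation on Wasserstein space, studied further in \cite{BEZ2,BEHZ}. The main rigorous result \cite[Propositions 4.1 and 5.1]{BEZ} concerns super- and subsolutions of the form $\int\phi(t,x)\,m(dx)$. It states that they yield strategies with regret asymptotically at most, respectively at least, $\sqrt T\phi(0,0)$ when the game starts from the origin, provided that
\begin{equation}\label{eq:bounds}
|\pa_{tt}\phi|\le \frac{C}{(1-t)^{3/2}},\qquad |D^3\phi|+|\pa_tD\phi|\le \frac{C}{1-t}.
\end{equation}
The proof inserts the explicit Bayesian update into $\phi$, expands in time and space, and estimates three remainders.

Our main contribution is a proof of the upper bound that integrates the differential inequality instead of expanding the potential. Along the reward vector of one round, a supersolution becomes a function $u(t,s)$ on the unit square with $u_t+\frac12u_{ss}\le0$. Integrating against the weight $2(1-s)$ gives
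\[
u(1,1)\le u(0,0)+u_s(0,0)+3\sup_{t,s}|u_s(t,s)-u_s(0,s)|.
\]
The forecaster's reward cancels the term $u_s(0,0)$ in expectation. The only error is therefore the change of the gradient $D\phi$ during one round, and the hypotheses on $\pa_{tt}\phi$ and $D^3\phi$ can be dropped. We obtain both propositions of \cite{BEZ}, for the same strategies and with explicit errors, as Theorems \ref{thm:upper} and \ref{thm:lower}. No calculus on measures or dynamic programming enters their proofs.

The strategies and the telescoping of a potential are taken from the works above. Restricting the equation to lines in binary directions also appears in \cite[Section 3.1]{CD}, where it serves to prove regularity. Another way to avoid Taylor remainders is to change the strategy and use discrete derivatives \cite{HLPR}. We have not seen the displayed inequality in the literature. For the lower bound we keep the usual Lindeberg-type expansion of \cite{KKW,BEZ}, and the saving there is that beliefs are eliminated. We make no claim about convergence of the value function to a solution of the Wasserstein equation.

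Section 2 describes the game and the beliefs. For completeness, it also gives a short proof of the dynamic programming principle of \cite{BEZ}. Section 3 reduces one round to a function of two real variables. Sections 4 and 5 prove the upper and lower bounds. Numbered references to \cite{BEZ} follow its arXiv version.

\subsection{Notations}
We fix $K\ge2$ and write $[K]=\{1,\dots,K\}$, $\1=(1,\dots,1)\in\R^K$ and $f(x)=\max_i x^i$. The gradient in $x$ is $D$, and $|\cdot|$ is the sum of the absolute values of the entries of a vector or tensor. Another choice of norm would change only the constant in \eqref{eq:bounds}. We denote by $\Pc(S)$ the probability measures on $S$, and by $\Pc_1(\R^K)$ those on $\R^K$ with finite first moment. As in \cite{BEZ}, $g([m])=\int g\,dm$, and $\widetilde m$ is the image of $m$ under $x\mapsto x/\sqrt T$.

\section{Formulation of the problem}

The initial regret vector $X_0$ has a law $m_0\in\Pc_1(\R^K)$ known to both players. In round $n=0,\dots,T-1$, the forecaster chooses $b_n\in\Pc([K])$ and the adversary chooses $a_n\in\Pc(\{0,1\}^K)$. Given the past, an action $I_n\sim b_n$ and a reward vector $J_n\sim a_n$ are drawn independently, and
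\[
X_{n+1}=X_n+J_n-J_n^{I_n}\1 .
\]
The players then observe $a_n$ and the signal $Y_n$, which equals $I_n$ if $J_n^{I_n}=1$ and $-I_n$ otherwise. Their common history is $h_n=(m_0,a_0,Y_0,\dots,a_{n-1},Y_{n-1})$. Strategies $\alpha,\beta$ are sequences of measurable maps, with $a_n=\alpha_n(h_n)$ and $b_n=\beta_n(h_n)$. In particular,
\begin{equation}\label{eq:indep}
X_n,\ I_n,\ J_n\ \text{ are conditionally independent given } h_n .
\end{equation}
For the game started in round $n$ with $X_n\sim m$, the regret and the value are
\[
\gamma_T(n,m,\alpha,\beta)=\E[f(X_T)],\qquad v_T(n,m)=\inf_\beta\sup_\alpha\gamma_T(n,m,\alpha,\beta).
\]
We write $\bar a=\sum_j a(j)\,j\in[0,1]^K$ for the mean of $a\in\Pc(\{0,1\}^K)$, and call $a$ \emph{balanced} if $\bar a$ is a multiple of $\1$.

\subsection{Beliefs and dynamic programming}
Let $J\sim a$. For $i\in[K]$, let $\nu_{a,i}$ and $\nu_{a,-i}$ be the laws of $J-J^i\1$ given $J^i=1$ and given $J^i=0$. These events have probabilities $\hat a(i)=\bar a^i$ and $\hat a(-i)=1-\bar a^i$, and we set $\nu_{a,y}=\delta_0$ when $\hat a(y)=0$. Define the \emph{beliefs} by the convolutions
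\[
m_{n+1}=m_n*\nu_{a_n,Y_n}.
\]
Then $m_n$ is a measurable function of $h_n$, and it is the conditional law of $X_n$ given $h_n$. Indeed, $Y_n$ and $X_{n+1}-X_n$ are functions of $(I_n,J_n)$. By \eqref{eq:indep}, conditioning also on $Y_n=y$ leaves the law of $X_n$ unchanged and keeps it independent of the increment, whose law becomes $\nu_{a_n,y}$.

The next statement is \cite[Theorem 2.1]{BEZ}. It is not used in the later sections.

\begin{proposition}
For $n<T$ and $m\in\Pc_1(\R^K)$,
\[
v_T(n,m)=\inf_{b}\sup_{a}\sum_{y=\pm1,\dots,\pm K}b(|y|)\,\hat a(y)\,v_T(n+1,m*\nu_{a,y}).
\]
\end{proposition}

\begin{proof}
Define $w_T(m)=f([m])$ and, going backwards,
\[
Q_k(m,a,b)=\sum_y b(|y|)\,\hat a(y)\,w_{k+1}(m*\nu_{a,y}),\qquad w_k(m)=\inf_b\sup_aQ_k(m,a,b).
\]
It suffices to show that $v_T(n,\cdot)=w_n$. Since $\E[w_{k+1}(m_{k+1})\mid h_k]=Q_k(m_k,a_k,b_k)$,
\[
\gamma_T(n,m,\alpha,\beta)-w_n(m)=\sum_{k=n}^{T-1}\E\big[Q_k(m_k,a_k,b_k)-w_k(m_k)\big].
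\]
Fix $\delta>0$. By the definition of $w_k$, the forecaster can keep each bracket below $\delta$ for all $a_k$. Against a given $\beta$, the adversary can keep each bracket above $-\delta$. It remains to make these choices measurably. Convolution does not increase the $1$-Wasserstein distance, so by induction each $w_k$ is $1$-Lipschitz. Hence $Q_k$ is continuous, because $\nu_{a,y}$ has bounded support and is continuous in $a$ where $\hat a(y)>0$. By compactness, $\sup_aQ_k$ is continuous as well. Each player may therefore take the first suitable term of a fixed dense sequence.
\end{proof}

\section{Rescaled potentials}

\begin{definition}
A \emph{potential} is a function $\phi\in C([0,1]\times\R^K)\cap C^{1,2}([0,1)\times\R^K)$ such that $\phi(t,x+\lambda\1)=\phi(t,x)+\lambda$ for all $\lambda\in\R$. For $j\in\{0,1\}^K$ we set
\[
L_j\phi=\pa_t\phi+\tfrac12\,j^\top D^2\phi\,j .
\]
Any further derivative that occurs in a hypothesis is assumed to exist for $t<1$.
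\end{definition}

A potential satisfies $\1\cdot D\phi=1$ and $D^2\phi\,\1=0$. Consequently, for every $i$ and $a$,
\[
\pa_t\phi+\frac12\operatorname{Tr}\Big(D^2\phi\sum_ja(j)\big(j^i(\1-j)(\1-j)^\top+(1-j^i)jj^\top\big)\Big)=\sum_ja(j)L_j\phi .
\]
The left side is the operator of \cite[Lemmas 4.1 and 5.1]{BEZ}, where $j$ is viewed as a subset of $[K]$. So the differential inequalities assumed there are exactly those in \eqref{eq:super} and \eqref{eq:sub} below.

Given $T$, we work with
\[
\psi(t,x)=\sqrt T\,\phi\big(t/T,\,x/\sqrt T\big),\qquad 0\le t\le T.
\]
At corresponding points, $D\psi=D\phi$ and $L_j\psi=T^{-1/2}L_j\phi$. An inequality between $\phi(1,\cdot)$ and $f$ passes to $\psi(T,\cdot)$, and each bound in \eqref{eq:bounds} passes to $\psi$ with $T-t$ in place of $1-t$. Also, $\E[\psi(0,X_0)]=\sqrt T\phi(0,[\widetilde m_0])$.

To round $n$ we attach the function
\begin{equation}\label{eq:u}
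u(t,s)=\psi(n+t,X_n+sJ_n),\qquad (t,s)\in[0,1]^2 .
\end{equation}
It satisfies $u_s=J_n\cdot D\psi$ and $u_t+\frac12u_{ss}=L_{J_n}\psi$. The translation property gives
\begin{equation}\label{eq:round}
\psi(n+1,X_{n+1})-\psi(n,X_n)=u(1,1)-u(0,0)-J_n^{I_n}.
\end{equation}

\section{Upper bound from a supersolution}

The following lemma replaces the Taylor expansion.

\begin{lemma}\label{lem:square}
Let $u\in C([0,1]^2)\cap C^{1,2}([0,1)\times[0,1])$. Suppose that $u_t+\frac12u_{ss}\le0$ and $|u_s(t,s)-u_s(0,s)|\le\eps$ for $t<1$. Then
\[
u(1,1)\le u(0,0)+u_s(0,0)+3\eps .
\]
\end{lemma}

\begin{proof}
Put $M(t)=\int_0^12(1-s)\big(u(t,s)-u(0,s)\big)\,ds$. For $t<1$, integration by parts gives
\begin{align*}
M'(t)\le-\int_0^1(1-s)u_{ss}(t,s)\,ds&=u_s(t,0)-\int_0^1u_s(t,s)\,ds\\
&\le u_s(0,0)-u(0,1)+u(0,0)+2\eps .
\end{align*}
Since $M(0)=0$, the last expression also bounds $M(1)$. On the other hand, $s\mapsto u(t,s)-u(0,s)$ is $\eps$-Lipschitz for $t<1$, hence for $t=1$. As $2(1-s)\,ds$ is a probability measure, $M(1)\ge u(1,1)-u(0,1)-\eps$. Comparing the two bounds proves the claim.
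\end{proof}

Given a potential $\phi$, the forecaster of \cite{BEZ} plays
\begin{equation}\label{eq:beta}
\beta_n^*(h_n)=D\phi(n/T,[\widetilde m_n])=\E[D\psi(n,X_n)\mid h_n].
\end{equation}
This is a probability vector for all horizons, rounds and beliefs if and only if $D\phi\ge0$ componentwise; for necessity, take Dirac beliefs and use continuity in $t$. Monotonicity is thus implicit in \cite[Proposition 4.1]{BEZ}, and we state it explicitly. The change of the gradient during round $n$ is measured by
\[
\eps_n=\sup\Big\{\big|j\cdot\big(D\psi(t,x)-D\psi(n,x)\big)\big|:\ n\le t<n+1,\ x\in\R^K,\ j\in\{0,1\}^K\Big\}.
\]

\begin{thm}\label{thm:upper}
Let $\phi$ be a potential with $D\phi\ge0$ and
\begin{equation}\label{eq:super}
\max_{j\in\{0,1\}^K}L_j\phi\le0,\qquad \phi(1,\cdot)\ge f .
\end{equation}
Then for every $T\ge1$ and $m_0\in\Pc_1(\R^K)$,
\[
\sup_\alpha\gamma_T(0,m_0,\alpha,\beta^*)\le\sqrt T\,\phi(0,[\widetilde m_0])+3\sum_{n=0}^{T-1}\eps_n .
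\]
If $|\pa_tD\phi|\le C/(1-t)$, the last term is at most $3(1+C\log T)$.
\end{thm}

\begin{proof}
Since $D\psi$ is a probability vector, $\psi$ is Lipschitz in $x$ and all the variables below are integrable. Lemma \ref{lem:square}, applied to \eqref{eq:u}, turns \eqref{eq:round} into
\[
\psi(n+1,X_{n+1})-\psi(n,X_n)\le J_n\cdot D\psi(n,X_n)-J_n^{I_n}+3\eps_n .
\]
By \eqref{eq:indep} and \eqref{eq:beta},
\[
\E\big[J_n\cdot D\psi(n,X_n)-J_n^{I_n}\,\big|\,h_n\big]=\bar a_n\cdot\big(\E[D\psi(n,X_n)\mid h_n]-\beta_n^*(h_n)\big)=0 .
\]
Summing over $n$ and using $f\le\psi(T,\cdot)$ gives the first claim. For the second, $\eps_{T-1}\le1$ because $0\le j\cdot D\psi\le1$, while
\[
\sum_{n=0}^{T-2}\eps_n\le\int_0^{T-1}\frac{C\,dt}{T-t}=C\log T. \qedhere
\]
\end{proof}

Dividing by $\sqrt T$ and letting $T\to\infty$ gives \cite[Proposition 4.1]{BEZ}.

\begin{rmk}
If $D\phi$ does not depend on time, the error vanishes. This is the counterpart, under partial monitoring, of \cite[Theorem 1]{R}.
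\end{rmk}

\begin{example}\label{ex:upper}
Take the classical exponential weights potential \cite{CBL},
\[
\phi(t,x)=\frac1\eta\log\sum_{i}\exp(\eta x^i)+\frac\eta8(1-t).
\]
With $q=j\cdot D\phi\in[0,1]$ we have $j^\top D^2\phi\,j=\eta q(1-q)\le\eta/4$, so \eqref{eq:super} holds. All $\eps_n$ vanish, and $\eta=\sqrt{8\log K}$ gives $v_T(0,\delta_0)\le\sqrt{(T\log K)/2}$ for every $T$. This is half the asymptotic bound in \cite[Example 4.1]{BEZ}.
\end{example}

\section{Lower bound from a subsolution}

Let $(\rho_t)_{t\in[0,1)}$ be balanced elements of $\Pc(\{0,1\}^K)$, with no regularity in $t$ assumed. The adversary of \cite{BEZ} ignores the history and plays $\alpha_n^*=\rho_{n/T}$.

\begin{thm}\label{thm:lower}
Let $\phi$ be a potential satisfying \eqref{eq:bounds} and
\begin{equation}\label{eq:sub}
\sum_j\rho_t(j)L_j\phi(t,x)\ge0,\qquad\phi(1,\cdot)\le f .
\end{equation}
Then for every $T\ge1$ and $m_0\in\Pc_1(\R^K)$,
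\[
\inf_\beta\gamma_T(0,m_0,\alpha^*,\beta)\ge\sqrt T\,\phi(0,[\widetilde m_0])-3C(1+\log T).
\]
\end{thm}

\begin{proof}
Fix $\beta$ and condition on $X_0=x$, so that each $X_n$ takes finitely many values. Let $k=T-n$. Expanding \eqref{eq:u} first in $t$ and then in $s$,
\begin{align*}
&u(1,1)-\big(u+u_s+u_t+\tfrac12u_{ss}\big)(0,0)\\
&\qquad=\int_0^1(1-t)u_{tt}(t,1)\,dt+\int_0^1\Big(u_{ts}(0,s)+\tfrac12(1-s)^2u_{sss}(0,s)\Big)ds .
\end{align*}
Since $k-t\ge k(1-t)$, the bounds \eqref{eq:bounds} show that the first integral is at most $2Ck^{-3/2}$ in absolute value, and the second at most $C/k$. (For $k=1$, expand up to time $\tau<1$ and let $\tau\uparrow1$.) Hence by \eqref{eq:round},
\[
\psi(n+1,X_{n+1})-\psi(n,X_n)\ge\big(J_n\cdot D\psi(n,X_n)-J_n^{I_n}\big)+L_{J_n}\psi(n,X_n)-\frac{3C}{k}.
\]
Now $J_n$ has law $\rho_{n/T}$, with mean $c\1$ for some $c$, and is independent of $(X_n,I_n)$. Averaging over $J_n$, the first term on the right becomes $c\,(\1\cdot D\psi-1)=0$, and the second becomes nonnegative by \eqref{eq:sub}. Summing over $n$ and using $\psi(T,\cdot)\le f$, we get
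\[
\E[f(X_T)\mid X_0=x]\ge\psi(0,x)-3C(1+\log T).
\]
The left side is at most $f(x)+T$, so the integral of $\psi(0,\cdot)$ against $m_0$ is well defined in $[-\infty,\infty)$. Integrating finishes the proof.
\end{proof}

Dividing by $\sqrt T$ and letting $T\to\infty$ gives \cite[Proposition 5.1]{BEZ}.

\begin{example}
As in \cite[Example 5.1]{BEZ}, let $\rho_t$ be uniform and let $\phi(t,x)=\E[f(x+\frac12\sqrt{1-t}\,N)]$, with $N$ a standard Gaussian vector. Since $\sum_j\rho_t(j)jj^\top=\frac14(\mathrm{Id}+\1\1^\top)$, we have
\[
\sum_j\rho_t(j)L_j\phi=\pa_t\phi+\tfrac18\Delta\phi=0 .
\]
Putting one derivative on $f$ and the others on the Gaussian kernel gives $|D^r\phi|\le C_{r,K}(1-t)^{(1-r)/2}$ for $r\ge1$. Together with the heat equation, this yields \eqref{eq:bounds}. Therefore
\[
v_T(0,\delta_0)\ge\tfrac12\sqrt T\,\E[\max_iN^i]-3C(1+\log T).
\]
As $\E[\max_iN^i]\sim\sqrt{2\log K}$, this matches Example \ref{ex:upper} when first $T$ and then $K$ tend to infinity.
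\end{example}

\end{document}
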